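\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\xF}{\mathbb{F}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
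\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Opd}{\mathsf{Opd}}
\newcommand{\CatI}{\mathsf{Cat}_{\infty}}
\newcommand{\PrL}{\mathsf{Pr}^{\mathrm{L}}}
\newcommand{\SpF}{\mathsf{Span}(\xF)}
\newcommand{\PS}{\mathsf{P}_{\Sigma}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ic}{\mathrm{ic}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\title{Recovering an $\infty$-operad from its $\infty$-category of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an $\infty$-operad is determined up to idempotent completion by its $\infty$-category of algebras in spaces, without the forgetful functor or any other extra structure. We also characterize the $\infty$-categories and the functors that arise from $\infty$-operads, by conditions on coproducts of compact projective objects. This strengthens Haugseng's equivalence between pinned $\infty$-operads and analytic monads, and answers his question about the Lawvere theories of such monads. The $\infty$-operad can also be recovered from its monoidal $\infty$-categories, and an $n$-truncated one from its algebras in $n$-types for every $n\geq 0$; the analogue for spectra is false.
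\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $\infty$-operad $\cO$ is mostly used through its algebras, so one would like to know how much of $\cO$ they remember. Haugseng \cite[Theorem A]{Hau} proved that the \emph{monad} for algebras in the $\infty$-category $\cS$ of spaces remembers everything. More precisely, a \emph{pinning} of $\cO$ is a $\pi_0$-surjection from a space $X$ to the space of colours of $\cO$, and taking the monad of
\[ \Alg_{\cO}(\cS)\longrightarrow \Fun(X,\cS) \]
is an equivalence from pinned $\infty$-operads to the \emph{analytic monads} of \cite{GHK}. These are the monads that preserve sifted colimits and weakly contractible limits and have cartesian unit and multiplication.

To give the monad is to give $\Alg_{\cO}(\cS)$ together with its forgetful functor, and the definition of analyticity refers to this functor too. The aim of this paper is to remove the forgetful functor, both from the reconstruction of $\cO$ and from the description of the objects that occur.

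There is no formal reason why this should be possible. A ring has the same modules as its matrix rings, and there are similar Morita equivalences between linear operads \cite{KM}. For $\infty$-operads some information is certainly lost, since splitting idempotent unary operations does not change the algebras. We write $\cO^{\ic}$ for the $\infty$-operad obtained by splitting all of them, and call $\cO$ \emph{idempotent complete} if its underlying $\infty$-category is. We will see that nothing else is lost. To state the result we need the following notions.

\begin{defn*}
Let $\cA$ be a small $\infty$-category with finite coproducts. An object is \emph{indecomposable} if, whenever it is written as a finite coproduct, exactly one summand is not initial. A \emph{covering} is a morphism equivalent to a finite coproduct of fold maps $\coprod_N P\to P$, where the $N$ are finite, possibly empty, sets. We call $\cA$ \emph{analytic} if:
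\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} every object is a finite coproduct of indecomposable objects;
\item\label{A2} the pullback of a covering along any morphism exists and is a covering;
\item\label{A3} for every covering $u\colon P'\to P$, the functor $u^*\colon\cA_{/P}\to\cA_{/P'}$ preserves finite coproducts.
\end{enumerate}
A functor between analytic $\infty$-categories is \emph{admissible} if it preserves finite coproducts, indecomposable objects, and pullbacks of codiagonals $P\amalg P\to P$.
\end{defn*}

Write $\cC^{\cp}$ for the full subcategory of compact projective objects in a presentable $\infty$-category $\cC$, and $\Eq(-,-)$ for spaces of equivalences. Our main result is the following.

\begin{thmA}\label{thm:main}
The functor $\cO\mapsto\Alg_{\cO}(\cS)$, given on morphisms by the left adjoints to restriction, is an equivalence from the $\infty$-category of idempotent complete $\infty$-operads to the subcategory of $\PrL$ whose
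\begin{itemize}
\item objects are the projectively generated $\cC$ such that $\cC^{\cp}$ is analytic,
\item morphisms are the left adjoints $\cC\to\mathcal{D}$ that restrict to admissible functors $\cC^{\cp}\to\mathcal{D}^{\cp}$.
\end{itemize}
In particular, for arbitrary $\infty$-operads $\cO$ and $\cP$ we have
\[ \Eq\bigl(\Alg_{\cO}(\cS),\Alg_{\cP}(\cS)\bigr)\simeq\Eq(\cO^{\ic},\cP^{\ic}). \]
\end{thmA}

For example, $\Aut(\Alg_{\mathbb{E}_k}(\cS))\simeq\Aut(\mathbb{E}_k)$ for $1\leq k\leq\infty$. This group is trivial for $k=\infty$, and is $O(2)$ for $k=2$ by a theorem of Horel \cite{Hor}.

We deduce Theorem~\ref{thm:main} from a statement that needs no completion. Let $\cA_{\cO}\subseteq\Alg_{\cO}(\cS)$ be the full subcategory of free algebras on finitely many generators.

\begin{thmA}\label{thm:small}
The functor $\cO\mapsto\cA_{\cO}$ is an equivalence from the $\infty$-category of all $\infty$-operads to the subcategory of $\CatI$ consisting of the analytic $\infty$-categories and admissible functors.
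\end{thmA}

Being an $\infty$-operad is thus a \emph{property} of an $\infty$-category. At the end of \cite[\S4.1]{Hau}, Haugseng asks for an explicit description of analytic monads as a subcategory of Lawvere theories; Theorem~\ref{thm:small} provides one (Corollary~\ref{cor:monads}).

Finally, we replace spaces by $n$-types and by $\infty$-categories.

\begin{thmA}\label{thm:coeff}
Let $\cO$ and $\cP$ be $\infty$-operads.
\begin{enumerate}[label=(\roman*)]
\item If $n\geq 0$ and all spaces of operations in $\cO$ and $\cP$ are $n$-truncated, then
\[ \Eq\bigl(\Alg_{\cO}(\cS_{\leq n}),\Alg_{\cP}(\cS_{\leq n})\bigr)\simeq\Eq(\cO^{\ic},\cP^{\ic}). \]
\item If $\Alg_{\cO}(\CatI)\simeq\Alg_{\cP}(\CatI)$ as $\infty$-categories, then $\cO^{\ic}\simeq\cP^{\ic}$.
\end{enumerate}
\end{thmA}

The case $n=0$ is a Morita theorem for ordinary coloured operads in sets. In (i) we also describe the categories of algebras that occur, while in (ii) we prove uniqueness only. Reconstruction fails for $n=-1$ and for algebras in spectra (Remark~\ref{rmk:sharp}).

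The closest earlier results assume more data. Caviglia and Guti\'errez \cite{CG} show that a \emph{given} morphism of operads in sets, or of $\Sigma$-cofibrant simplicial operads, induces an equivalence on algebras exactly when it is fully faithful and essentially surjective up to retracts. Hinich and Moerdijk \cite[\S4.1]{HM} prove a related statement for a given morphism of $\infty$-operads. Here no morphism is given, and the point is to produce one. Haugseng--Kock \cite{HK} and Barkan--Steinebrunner \cite{BS} recover an $\infty$-operad from its envelope, and Zetto \cite{Zet} recovers an enriched $\infty$-operad from its right modules together with a marking; all of these use a symmetric monoidal structure. For one-sorted theories in sets, Szawiel and Zawadowski \cite{SZ} describe the Lawvere theories of analytic monads by means of a factorization system.

Our axioms are modelled on those of extensive categories \cite{CLW}. The factorization we derive from them is the generic factorization of \cite{Joy,CJ,Web}.

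\subsubsection*{Overview}
In \S\ref{sec:free} we recall the description of $\cA_{\cO}$ from \cite{Hau} and show that $\cO$ can be read off from it. In \S\ref{sec:analytic} we construct an $\infty$-operad from any analytic $\infty$-category and prove Theorem~\ref{thm:small}. In \S\ref{sec:morita} we determine the retracts of free algebras and deduce Theorems~\ref{thm:main} and~\ref{thm:coeff}.

\subsubsection*{Notation}
\begin{itemize}
\item All $\infty$-operads are small. We write $\cO_1$ for the underlying $\infty$-category of $\cO$, and $\cO((x_i)_{i\in I};y)$ for its spaces of operations.
\item $\xF$ is the category of finite sets, and $\Hom_I$ denotes sets of morphisms in $\xF_{/I}$. For $N\in\xF$ we put $N\cdot P:=\coprod_N P$.
\item Given a finite family $(x_i)_{i\in I}$ of objects and $u\colon J\to I$ in $\xF$, we put $x_J:=\coprod_{j\in J}x_{u(j)}$. This defines a functor on $\xF_{/I}$, which takes every morphism to a covering. We write $\iota_i\colon x_i\to x_I$ for the inclusions.
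\item $\Fun^{\times}$ denotes functors preserving finite products, and $\PS(\cA):=\Fun^{\times}(\cA^{\op},\cS)$.
\end{itemize}

\section{\texorpdfstring{$\infty$}{Infinity}-operads and their free algebras}\label{sec:free}

In this section we show that $\cO$ is determined by the $\infty$-category $\cA_{\cO}$. We describe the mapping spaces of $\cA_{\cO}$ in \S\ref{ssec:lawvere}, single out the colours and operations in \S\ref{ssec:intrinsic}, and reassemble them into $\cO$ in \S\ref{ssec:subopd}.

\subsection{The Lawvere theory of an \texorpdfstring{$\infty$}{infinity}-operad}\label{ssec:lawvere}

We will use the following results of Haugseng, which build on \cite{BHS}. Part (i) is in \cite[\S2.2]{Hau}, part (ii) in \cite[\S\S2.1, 2.3]{Hau} and \cite[Proposition 2.4.1.7]{HA}, and part (iii) in \cite[\S\S3.2, 4.2]{Hau}.

\begin{thm}\label{thm:input}
An $\infty$-operad $\cO$ functorially determines an $\infty$-category $\pi\colon\cL_{\cO}\to\SpF$ over spans of finite sets, whose pullback to $\xF_*\subseteq\SpF$ is $\cO^{\otimes}$. It has the following properties.
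\begin{enumerate}[label=(\roman*)]
\item $\cL_{\cO}$ has finite products, which $\pi$ takes to disjoint unions. Every object over $I$ is a product of colours $x_i$, $i\in I$. For $u\colon J\to I$, the morphism $\prod_i x_i\to\prod_j x_{u(j)}$ is $\pi$-cocartesian over $I\leftarrow J=J$.
\item If $\cC$ has finite products, restriction to $\cO^{\otimes}$ identifies $\Fun^{\times}(\cL_{\cO},\cC)$ with the $\infty$-category of $\cO$-monoids in $\cC$, and hence with $\Alg_{\cO}(\cC^{\times})$.
\item For $X=\cO_1^{\simeq}$, the forgetful functor $\Alg_{\cO}(\cS)\to\cS_{/X}$ is monadic and its monad is analytic. The Yoneda embedding identifies $\cL_{\cO}^{\op}$ with the full subcategory $\cA_{\cO}$ of free algebras on finite sets over $X$.
\end{enumerate}
\end{thm}

Thus $\Alg_{\cO}(\cS)\simeq\PS(\cA_{\cO})$, and the objects of $\cA_{\cO}$ are the coproducts $x_I$ of finite families of colours. A morphism $y\to x_I$ out of a colour lies over a span $I\leftarrow E\to *$, that is, over an object $E$ of $\xF_{/I}$. We call it an \emph{operation} if $E\to I$ is a bijection.

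\begin{lemma}\label{lem:maps}
Let $y$ and $x_i$, $i\in I$, be colours of $\cO$.
\begin{enumerate}[label=(\roman*)]
\item If $f\colon y\to x_I$ lies over $E$, then its space of lifts along $x_J\to x_I$ is $\Hom_I(E,J)$, naturally in $J\in\xF_{/I}$.
\item The operations form a union of components of $\Map(y,x_I)$, equivalent to $\cO((x_i)_{i\in I};y)$.
\item Composition with the maps $x_E\to x_I$ gives an equivalence
\[ \colim_{E\in(\xF_{/I})^{\simeq}}\cO((x_e)_{e\in E};y)\xrightarrow{\ \sim\ }\Map(y,x_I). \]
\end{enumerate}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:input}(i), the square
\[
\begin{tikzcd}
\Map(y,x_J)\arrow{r}\arrow{d} & \Map(y,x_I)\arrow{d}\\
(\xF_{/J})^{\simeq}\arrow{r} & (\xF_{/I})^{\simeq}
\end{tikzcd}
\]
is cartesian. It is natural in $J$, and the fibre of the bottom map at $E$ is $\Hom_I(E,J)$. This gives (i). The bijections form a contractible component of $(\xF_{/I})^{\simeq}$, corresponding to the active map $I_+\to\langle 1\rangle$ in $\xF_*$, which gives (ii). By (i), the fibre of the map in (iii) at a morphism lying over $E$ is the groupoid of objects $E'\in\xF_{/I}$ equipped with an isomorphism $E\cong E'$. This is contractible.
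\end{proof}

\begin{notation}
A morphism $f\colon y_K\to x_I$ lies over a span $I\leftarrow E\to K$. Its \emph{matrix} $M(f)\in\mathbb{N}^{K\times I}$ has as $(k,i)$-entry the number of elements of $E$ over $(k,i)$. It depends only on the homotopy class of $f$, and $M(g\circ f)=M(f)M(g)$.
\end{notation}

\subsection{Colours and operations}\label{ssec:intrinsic}

To prove Theorem~\ref{thm:coeff}(i) along the way, we fix $0\leq n\leq\infty$. We call $\cO$ \emph{$n$-truncated} if its spaces of operations are; for $n=\infty$ this is no condition, and $\cS_{\leq\infty}=\cS$.

\begin{notation}\label{not:trunc}
For $n$-truncated $\cO$, let $\cA_{\cO}^n$ be $\cA_{\cO}$ if $n\geq1$, and the homotopy category $h\cA_{\cO}$ if $n=0$. By Lemma~\ref{lem:maps}(iii), its mapping spaces are $n$-truncated. It has finite coproducts, Lemma~\ref{lem:maps}(ii) holds in it, and
\[ \Alg_{\cO}(\cS_{\leq n})\simeq\Fun^{\times}\bigl((\cA_{\cO}^n)^{\op},\cS_{\leq n}\bigr). \]
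\end{notation}

\begin{lemma}\label{lem:intrinsic}
The following hold in $\cA_{\cO}^n$.
\begin{enumerate}[label=(\roman*)]
\item The colours are exactly the indecomposable objects.
\item A morphism $f\colon y\to x_I$ out of a colour is an operation if and only if, for each $i\in I$, exactly two homotopy classes of maps $y\to x_{I\amalg\{i\}}$ lie over the class of $f$.
\end{enumerate}
\end{lemma}
\begin{proof}
An equivalence has an invertible matrix, so the number $|I|$ is an invariant of the object $x_I$. It is additive in coproducts and vanishes exactly on initial objects. This proves (i).

For (ii), let $f$ lie over $E$ and let $m$ be the size of the fibre $E_i$. By Lemma~\ref{lem:maps}(i), the lifts of $f$ to $x_{I\amalg\{i\}}$ correspond to the subsets of $E_i$. Subsets of different sizes give lifts with different matrices. The number of homotopy classes in question therefore lies between $m+1$ and $2^m$, and so equals $2$ exactly when $m=1$.
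\end{proof}

\subsection{Suboperads of cartesian \texorpdfstring{$\infty$}{infinity}-operads}\label{ssec:subopd}

\begin{observation}\label{obs:subopd}
If $\cA$ has finite coproducts, the $\infty$-operad $(\cA^{\op})^{\times}$ has the objects of $\cA$ as colours and $\Map_{\cA}(y,x_I)$ as spaces of operations. Suppose we select a class of objects, closed under equivalence, and for selected objects $y$, $x_i$ a union of components of $\Map_{\cA}(y,x_I)$. Suppose that the selected maps include the equivalences, and are closed under reindexing and under the \emph{substitution} that takes $f\colon y\to x_I$ and $g_i\colon x_i\to z_{K_i}$ to $(\coprod_i g_i)\circ f$.

Then the tuples of selected objects, and the morphisms all of whose components are selected, form a subcategory $\cO^{\otimes}\subseteq(\cA^{\op})^{\times}$. It is an $\infty$-operad, since it contains the inert morphisms between its objects and the axioms can be checked componentwise. A morphism of $\infty$-operads factors through $\cO$ exactly when it lands in the selected objects and maps, and then it does so uniquely.

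By Theorem~\ref{thm:input}(ii), the inclusion of $\cO$ corresponds to a functor $\Phi\colon\cA_{\cO}\to\cA$ that preserves finite coproducts. On colours and operations, $\Phi$ is the inclusion of the selected ones. It also commutes with the functors $E\mapsto x_E$. Hence, by Lemma~\ref{lem:maps}(iii), its effect on $\Map(y,x_I)$ is the composition map
\begin{equation}\label{eq:comparison}
\colim_{E\in(\xF_{/I})^{\simeq}}\Map^{\mathrm{sel}}_{\cA}(y,x_E)\longrightarrow\Map_{\cA}(y,x_I),
\end{equation}
where $\Map^{\mathrm{sel}}$ denotes the selected components.
\end{observation}

\begin{propn}\label{propn:faithful}
Let $\cO$ and $\cP$ be $n$-truncated. Then
\[ \Map_{\Opd}(\cO,\cP)\to\Map_{\CatI}(\cA^n_{\cO},\cA^n_{\cP}) \]
is an inclusion of components. Its image consists of the functors that preserve finite coproducts, colours and operations.
\end{propn}
\begin{proof}
Put $\cC=(\cA_{\cP}^n)^{\op}$. By Theorem~\ref{thm:input}(ii), and since $\cC$ is an ordinary category if $n=0$, the space of functors $\cA_{\cO}^n\to\cA_{\cP}^n$ preserving finite coproducts is $\Map_{\Opd}(\cO,\cC^{\times})$. Under this identification our map is composition with the morphism $\eta\colon\cP\to\cC^{\times}$ that corresponds to the monoid $\cP^{\otimes}\to\cL_{\cP}\to\cC$.

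On spaces of operations, $\eta$ is the inclusion of components from Lemma~\ref{lem:maps}(ii). An equivalence between colours in $\cA^n_{\cP}$ has matrix $(1)$, and so is an operation. The colours and operations of $\cA_{\cP}^n$ therefore span a suboperad of $\cC^{\times}$ as in Observation~\ref{obs:subopd}. The morphism from $\cP$ to this suboperad is essentially surjective and an equivalence on spaces of operations, so it is an equivalence. The claim now follows from the universal property of the suboperad.
\end{proof}

\begin{cor}\label{cor:eq}
For $n$-truncated $\cO$ and $\cP$ we have $\Eq(\cO,\cP)\simeq\Eq(\cA^n_{\cO},\cA^n_{\cP})$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:intrinsic}, any equivalence $\cA^n_{\cO}\simeq\cA^n_{\cP}$ preserves colours and operations, and so does its inverse. By Proposition~\ref{propn:faithful} they come from morphisms of $\infty$-operads, and these are mutually inverse.
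\end{proof}

\section{Analytic \texorpdfstring{$\infty$}{infinity}-categories}\label{sec:analytic}

We now identify the image of $\cO\mapsto\cA_{\cO}$. In \S\ref{ssec:examples} we check that $\cA_{\cO}$ is analytic. In \S\ref{ssec:arity} we show that the axioms force every morphism out of an indecomposable object to have a finite set of inputs, and in \S\ref{ssec:proofB} we use this to prove Theorem~\ref{thm:small}.

\subsection{Examples}\label{ssec:examples}

\begin{propn}\label{propn:AOanalytic}
For every $\infty$-operad $\cO$, the $\infty$-category $\cA_{\cO}$ is analytic.
\end{propn}
\begin{proof}
Axiom \ref{A1} follows from Lemma~\ref{lem:intrinsic}(i). Let $F\dashv U$ be the adjunction between $\cS_{/X}$ and $\Alg_{\cO}(\cS)$ from Theorem~\ref{thm:input}(iii), and put $T=UF$. Since $T$ preserves pullbacks and $U$ detects them, $F$ preserves pullbacks.

The coverings in $\cA_{\cO}$ are, up to equivalence, the maps $FJ\to FI$ induced by maps $J\to I$ of finite sets over $X$. Let $f\colon FK\to FI$ be any morphism in $\cA_{\cO}$, adjoint to $K\to TI$. Put $K'=K\times_{TI}TJ$ and consider
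\[
\begin{tikzcd}
FK'\arrow{r}\arrow{d} & FTJ\arrow{r}\arrow{d} & FJ\arrow{d}\\
FK\arrow{r} & FTI\arrow{r} & FI.
\end{tikzcd}
\]
The bottom composite is $f$. The left square is cartesian because $F$ preserves pullbacks. The right square is cartesian because $U$ takes it to a naturality square for the multiplication of $T$.

The fibre of $K'\to K$ at $k$ is the space of lifts of $f\iota_k$ to $FJ$, which is a finite set by Lemma~\ref{lem:maps}(i). Hence $K'$ is a finite set and $FK'\to FK$ is a covering in $\cA_{\cO}$, which proves \ref{A2}. Axiom \ref{A3} holds because $F$ and $(-)\times_{TI}TJ$ preserve coproducts.
\end{proof}

\begin{ex}
Neither \ref{A1} nor \ref{A3} follows from the other two axioms. The poset $\{0<1\}$ satisfies \ref{A2} and \ref{A3}, but has no indecomposable object.

For the other claim, consider finite-dimensional affine spaces over a field, including the empty one. Every object is a coproduct of points, indexed by an affine basis. For any affine map we can choose bases so that basis points go to basis points, so every morphism is a covering. Thus \ref{A1} and \ref{A2} hold. But the line is the coproduct of two points, and its pullback along the covering $\mathbb{A}^1\to *$ is a plane, whereas $\mathbb{A}^1\amalg\mathbb{A}^1$ has dimension $3$.
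\end{ex}

\subsection{Arities}\label{ssec:arity}

Throughout this subsection $\cA$ is analytic, and the letters $x_i$, $y$, $z_k$ denote indecomposable objects. Note that a retract of an initial object is initial, so it is never indecomposable.

\begin{lemma}\label{lem:lex}
The functor $\xF_{/I}\to\cA_{/x_I}$, $J\mapsto x_J$, preserves finite limits.
\end{lemma}
\begin{proof}
It preserves the terminal object, so consider $J\to L\leftarrow K$ over $I$. We must show that $x_{J\times_LK}\to x_J\times_{x_L}x_K$ is an equivalence. By \ref{A3}, both sides preserve finite coproducts in $J$ and in $K$ separately. We may thus assume $J=\{l\}$ and $K=\{l'\}$ with $l,l'\in L$.

Put $W_{l,l'}=x_l\times_{x_L}x_{l'}$. Pulling back $x_L=\coprod_{l'}x_{l'}$ along the covering $\iota_l$ gives $x_l\simeq\coprod_{l'}W_{l,l'}$. The summand $W_{l,l}$ has $x_l$ as a retract, via the diagonal, so it is not initial. As $x_l$ is indecomposable, $W_{l,l'}$ is initial for $l'\neq l$, and the projection $W_{l,l}\to x_l$ is an equivalence. The diagonal is then an equivalence too.
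\end{proof}

\begin{lemma}\label{lem:sections}
For a finite set $N$, the coproduct inclusions give an equivalence $N\to\Map_{/y}(y,N\cdot y)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:lex}, the functor $G\colon N\mapsto\Map_{/y}(y,N\cdot y)$ preserves finite limits, so it takes values in sets. We have $G(\emptyset)=\emptyset$, since $y$ is not a retract of an initial object. Distinct points of $N$ have empty fibre product, so $N\to G(N)$ is injective.

Let $s\colon y\to N\cdot y$ be a section. In $\cA_{/y}$ the map $s$ is its own graph, so it is a pullback of the diagonal of $N\cdot y$. By Lemma~\ref{lem:lex} this diagonal is the covering $N\cdot y\to(N\times N)\cdot y$. Hence $s$ is a covering by \ref{A2}, and \ref{A3} gives $y\simeq\coprod_{a\in N}s^*(\iota_a)$. One of these summands maps to $y$ by an equivalence. Then $s$ factors through the corresponding $\iota_a$ in $\cA_{/y}$, and so $s\simeq\iota_a$.
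\end{proof}

\begin{lemma}\label{lem:corep}
Every functor $G\colon\xF_{/I}\to\xF$ that preserves finite limits is corepresentable.
\end{lemma}
\begin{proof}
Call a pair $(J,a)$ with $a\in G(J)$ \emph{minimal} if $a$ does not come from a proper subset of $J$. Every element of $G$ is the image of a minimal one under an inclusion, and minimal pairs exist since $G(I)=*$. If $(J,a)$ is minimal, then the map $\Hom_I(J,K)\to G(K)$ determined by $a$ is injective for all $K$, because $G$ preserves equalizers. Taking $K=I\amalg I$ gives $2^{|J|}\leq|G(I\amalg I)|$. We can therefore choose a minimal pair $(E,a)$ with $|E|$ as large as possible.

It remains to show that $\Hom_I(E,K)\to G(K)$ is surjective. Given $b\in G(K)$, the element $(a,b)\in G(E\times_IK)$ comes from a minimal pair $(J,c)$ with $J\subseteq E\times_IK$. The projection $J\to E$ is surjective by the minimality of $a$, and hence bijective by the choice of $E$. So $b$ is the image of $a$ under $E\cong J\to K$.
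\end{proof}

\begin{propn}\label{propn:arity}
For $f\colon y\to x_I$ and $J\in\xF_{/I}$, let $\Gamma_f(J)=\Map_{/x_I}(y,x_J)$ be the space of lifts of $f$.
\begin{enumerate}[label=(\roman*)]
\item $\Gamma_f(J)$ is a finite set, and the evaluation map $\Gamma_f(J)\cdot y\to y\times_{x_I}x_J$ is an equivalence.
\item There is a unique $E_f\in\xF_{/I}$ with $\Gamma_f\cong\Hom_I(E_f,-)$.
\end{enumerate}
\end{propn}
\begin{proof}
The space $\Gamma_f(J)$ is that of sections of $y\times_{x_I}x_J\to y$. This map is a covering by \ref{A2}. As $y$ is indecomposable, it is equivalent to a single fold map $N\cdot y\to y$, so (i) follows from Lemma~\ref{lem:sections}. Part (ii) then follows from Lemmas~\ref{lem:lex} and~\ref{lem:corep}.
\end{proof}

\begin{defn}
We call $E_f\to I$ the \emph{arity} of $f$, and say that $f$ is \emph{linear} if its arity is a bijection. By Lemma~\ref{lem:maps}(i), the linear maps in $\cA_{\cO}$ are the operations.
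\end{defn}

\begin{observation}\label{obs:generic}
Let $g\colon y\to x_E$ be a lift of $f$ along $E\to I$, classified by $E_f\to E$. For $J\to E$, the set $\Gamma_g(J)$ is the fibre of $\Gamma_f(J)\to\Gamma_f(E)$ at $g$, which is $\Hom_E(E_f,J)$. So the arity of $g$ is the classifying map $E_f\to E$. In particular, $g$ is linear exactly when $(E,g)$ is initial in the category of elements of $\Gamma_f$. The groupoid of linear lifts $(E,g)$ of $f$ is therefore contractible.
\end{observation}

\begin{lemma}\label{lem:subst}
Equivalences between indecomposable objects are linear, and linear maps are closed under substitution.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:sections}. Let $f\colon y\to x_I$ and $g_i\colon x_i\to z_{K_i}$ be linear. Put $K=\coprod_iK_i$ and $g=\coprod_ig_i\colon x_I\to z_K$. The map $g\iota_i$ has the linear lift $g_i$, so its arity is $K_i\to K$ by Observation~\ref{obs:generic}.

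Now let $J\in\xF_{/K}$. By \ref{A3} and Proposition~\ref{propn:arity}(i), the pullback of $z_J\to z_K$ along $g$ is $x_N\to x_I$, where $N\to I$ has fibres $N_i=\Hom_K(K_i,J)$. Since $f$ is linear, we get
\[ \Gamma_{gf}(J)\cong\Gamma_f(N)\cong\prod_{i\in I}N_i\cong\Hom_K(K,J). \]
For $J=K\amalg\{k\}$ the right-hand side has two elements, while the left-hand side is the set of subsets of the fibre of $E_{gf}$ at $k$. So every fibre is a point.
\end{proof}

\subsection{From analytic \texorpdfstring{$\infty$}{infinity}-categories to \texorpdfstring{$\infty$}{infinity}-operads}\label{ssec:proofB}

\begin{propn}\label{propn:esssurj}
Every analytic $\infty$-category $\cA$ is equivalent to $\cA_{\cO}$ for some $\cO$.
\end{propn}
\begin{proof}
Select the indecomposable objects and the linear maps. Linearity is invariant under homotopy and reindexing, so by Lemma~\ref{lem:subst} we can apply Observation~\ref{obs:subopd}. This gives an $\infty$-operad $\cO$ and a functor $\Phi\colon\cA_{\cO}\to\cA$, which is essentially surjective by \ref{A1}. The fibres of \eqref{eq:comparison} are the groupoids of linear lifts, which are contractible by Observation~\ref{obs:generic}. Thus $\Phi$ is an equivalence on mapping spaces out of colours. Since it preserves finite coproducts, it is fully faithful.
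\end{proof}

\begin{propn}\label{propn:admissible}
Let $\Phi\colon\cA\to\cB$ be a functor between analytic $\infty$-categories that preserves finite coproducts and indecomposable objects. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Phi$ preserves linear maps.
\item $\Phi$ preserves pullbacks of coverings.
\item $\Phi$ preserves pullbacks of codiagonals.
\end{enumerate}
\end{propn}
\begin{proof}
For $f\colon y\to x_I$ with $y$ and the $x_i$ indecomposable, $\Phi$ induces a natural map $\Gamma_f\to\Gamma_{\Phi f}$. This corresponds to a map $\phi_f\colon E_{\Phi f}\to E_f$ over $I$. If $g\colon y\to x_{E_f}$ is the universal lift of $f$, then $g$ is linear and $\phi_f$ is the arity of $\Phi g$, by Observation~\ref{obs:generic}. So (i) holds if and only if every $\phi_f$ is a bijection.

By Proposition~\ref{propn:arity}(i) and Lemma~\ref{lem:sections}, $\Phi$ preserves the pullback of $x_J\to x_I$ along $f$ if and only if $\Gamma_f(J)\to\Gamma_{\Phi f}(J)$ is a bijection. By \ref{A1} every covering has the form $x_J\to x_I$, and by \ref{A1} and \ref{A3} it suffices to consider pullbacks along maps out of indecomposable objects. Hence (i) implies (ii), which clearly implies (iii).

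Finally, the codiagonal of $x_I$ corresponds to $J=I\amalg I$. For this $J$ the map $\Gamma_f(J)\to\Gamma_{\Phi f}(J)$ takes a subset of $E_f$ to its preimage under $\phi_f$. It is a bijection only if $\phi_f$ is one, so (iii) implies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
By Propositions~\ref{propn:AOanalytic} and~\ref{propn:esssurj}, the $\infty$-categories equivalent to some $\cA_{\cO}$ are the analytic ones. In $\cA_{\cO}$ the colours are the indecomposable objects and the operations are the linear maps. So Propositions~\ref{propn:faithful} and~\ref{propn:admissible} identify $\Map_{\Opd}(\cO,\cP)$ with the space of admissible functors $\cA_{\cO}\to\cA_{\cP}$.
\end{proof}

We can now answer Haugseng's question. A monad $T$ on $\Fun(X,\cS)$ is called \emph{algebraic} if it preserves sifted colimits. Let $F_T(x)$ be the free algebra on the functor corepresented by $x\in X$, and let $\cA_T$ be the full subcategory of $T$-algebras spanned by finite coproducts of these. By \cite[Theorem B]{Hau}, $T\mapsto(X\to\cA_T^{\op})$ is an equivalence from algebraic monads to multi-sorted Lawvere theories.

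\begin{cor}\label{cor:monads}
An algebraic monad $T$ is analytic if and only if $\cA_T$ is analytic and each $F_T(x)$ is indecomposable in $\cA_T$. A morphism of algebraic monads $S\to T$ between analytic monads is a morphism of analytic monads if and only if $\cA_S\to\cA_T$ preserves pullbacks of codiagonals.
\end{cor}
\begin{proof}
By \cite[Theorem A]{Hau}, analytic monads and their morphisms correspond to the Lawvere theories $X\twoheadrightarrow\cO_1^{\simeq}\to\cL_{\cO}$ of pinned $\infty$-operads and their morphisms. By Theorem~\ref{thm:small}, a pinned $\infty$-operad is the same as an analytic $\infty$-category with a $\pi_0$-surjection from a space onto its indecomposable objects. If the $F_T(x)$ are indecomposable, surjectivity is automatic, since every object is a coproduct of them. For the same reason $\cA_S\to\cA_T$ automatically preserves indecomposable objects.
\end{proof}

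\section{Morita theory}\label{sec:morita}

To pass from free algebras to all algebras we must identify the projective ones, which we do in \S\ref{ssec:retracts}. We then prove Theorems~\ref{thm:main} and~\ref{thm:coeff}(i) in \S\ref{ssec:proofA}, and Theorem~\ref{thm:coeff}(ii) in \S\ref{ssec:cat}.

\subsection{Retracts of free algebras}\label{ssec:retracts}

\begin{defn}
An $\infty$-operad $\cO$ embeds fully faithfully in its symmetric monoidal envelope, and hence in presheaves on the envelope with Day convolution \cite[\S\S2.2.4, 4.8.1]{HA}. We let $\cO^{\ic}$ be the full suboperad spanned by the retracts of colours of $\cO$.
\end{defn}

\begin{observation}\label{obs:ic}
The underlying $\infty$-category of $\cO^{\ic}$ is the idempotent completion of $\cO_1$. Its spaces of operations are retracts of those of $\cO$, so it is $n$-truncated if $\cO$ is. By Lemma~\ref{lem:maps}(iii) the functor $\cA_{\cO}\to\cA_{\cO^{\ic}}$ is fully faithful, and every object of the target is a retract of one in the image. So if $\cC$ is idempotent complete, restriction $\Fun(\cL_{\cO^{\ic}},\cC)\to\Fun(\cL_{\cO},\cC)$ is an equivalence. A retract of a product diagram is a product diagram, and therefore $\Alg_{\cO^{\ic}}(\cC^{\times})\simeq\Alg_{\cO}(\cC^{\times})$ when $\cC$ also has finite products.
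\end{observation}

For $\mathbb{E}_\infty$-monoids, Barkan and Steinebrunner \cite{BS} show that retracts of free objects are free. For finitely generated algebras over any $\infty$-operad we have:

\begin{propn}\label{propn:retract}
If $\cO$ is $n$-truncated and idempotent complete, then $\cA_{\cO}^n$ is idempotent complete.
\end{propn}
\begin{proof}
Let $R$ be an object of the idempotent completion of $\cA_{\cO}^n$; the inclusion into the completion preserves finite coproducts. Choose $s\colon R\to x_I$ and $r\colon x_I\to R$ with $rs\simeq\id$ and $|I|$ as small as possible. Put $e=sr$ and $M=M(e)$, so that $M^2=M$.

We first show that $M$ has no zero column or row. If column $i$ vanishes, then $e$ factors through $x_{I\setminus\{i\}}$ by Lemma~\ref{lem:maps}(i). So does $s\simeq es$, which makes $R$ a retract of $x_{I\setminus\{i\}}$ and contradicts minimality.

If row $k$ vanishes, then by the same lemma $e\iota_k$ factors through a map $c\colon x_k\to x_{\emptyset}$ to the initial object. Let $j\colon x_{I\setminus\{k\}}\to x_I$ be the inclusion. Define $q\colon x_I\to x_{I\setminus\{k\}}$ to be $x_k\xrightarrow{c}x_{\emptyset}\to x_{I\setminus\{k\}}$ on the summand $x_k$, and the inclusion on the other summands. Then $jq\iota_k\simeq e\iota_k$, so $rjq\iota_k\simeq re\iota_k\simeq r\iota_k$. Hence $rjq\simeq r$ and $(rj)(qs)\simeq\id$, which again contradicts minimality.

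Let $a_k\geq1$ and $b_k\geq1$ be the sums of the $k$th row and the $k$th column. Adding up all entries in the equation $M^2=M$ gives
\[ \sum_k a_kb_k=\sum_k a_k=\sum_k b_k, \]
so $a_k=b_k=1$ for all $k$. Thus $M$ is an idempotent permutation matrix, that is, the identity.

By Lemma~\ref{lem:maps}, the coproduct functor $(\cO_1^{\op})^I\to\cA_{\cO}^n$ is on mapping spaces the inclusion of those components whose matrix is the identity. The retraction determines a coherent idempotent $\mathrm{Idem}\to\cA_{\cO}^n$ whose splitting is $R$ \cite[\S4.4.5]{HTT}. Its vertex $x_I$ and its edge $e$ lift to $(\cO_1^{\op})^I$. A functor that is an inclusion of components on mapping spaces has the lifting property against $\partial\Delta^m\to\Delta^m$ for all $m\geq2$, up to equivalence, so the whole idempotent lifts. The lift splits since $\cO_1$ is idempotent complete, and splittings are preserved by all functors. So $R$ is a coproduct of colours.
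\end{proof}

\subsection{Algebras in spaces and in \texorpdfstring{$n$}{n}-types}\label{ssec:proofA}

Let $\cA$ be a small $\infty$-category with finite coproducts and $n$-truncated mapping spaces, and put $\PS^n(\cA):=\Fun^{\times}(\cA^{\op},\cS_{\leq n})$. This is the full subcategory of $n$-truncated objects in $\PS(\cA)$. By \cite[Proposition 5.5.8.15]{HTT}, left adjoint functors from $\PS^n(\cA)$ to a presentable $\infty$-category with $n$-truncated mapping spaces are therefore the same as functors from $\cA$ that preserve finite coproducts.

\begin{lemma}\label{lem:proj}
An object $P\in\PS^n(\cA)$ is a retract of a representable if and only if $\Map(P,-)\colon\PS^n(\cA)\to\cS_{\leq n}$ preserves sifted colimits.
\end{lemma}
\begin{proof}
Sifted colimits commute with finite products in $\cS_{\leq n}$, so they are computed pointwise in $\PS^n(\cA)$. This gives one direction. Conversely, $P$ is the colimit of the representables over it, indexed by $\cA_{/P}$. This $\infty$-category has finite coproducts and so is sifted. If $\Map(P,-)$ preserves this colimit, then $\id_P$ factors through a representable.
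\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:coeff}(i)]
By Observation~\ref{obs:ic} we may assume that $\cO$ and $\cP$ are idempotent complete. We have $\Alg_{\cO}(\cS_{\leq n})\simeq\PS^n(\cA_{\cO}^n)$. By Lemma~\ref{lem:proj} and Proposition~\ref{propn:retract}, the full subcategory $\cA_{\cO}^n$ consists exactly of those $P$ for which $\Map(P,-)$ preserves sifted colimits as a functor to $\cS_{\leq n}$. This condition is invariant under equivalences of $\infty$-categories. The universal property of $\PS^n$ and Corollary~\ref{cor:eq} now give
\[ \Eq\bigl(\Alg_{\cO}(\cS_{\leq n}),\Alg_{\cP}(\cS_{\leq n})\bigr)\simeq\Eq(\cA_{\cO}^n,\cA_{\cP}^n)\simeq\Eq(\cO,\cP). \]
This proves Theorem~\ref{thm:coeff}(i) and, for $n=\infty$, the last claim of Theorem~\ref{thm:main}.

For $n=\infty$ we have also shown that $\Alg_{\cO}(\cS)^{\cp}=\cA_{\cO}$, which is analytic. By the universal property of $\PS$ and Theorem~\ref{thm:small}, the space of left adjoints $\Alg_{\cO}(\cS)\to\Alg_{\cP}(\cS)$ that restrict to admissible functors $\cA_{\cO}\to\cA_{\cP}$ is $\Map_{\Opd}(\cO,\cP)$. The left adjoint corresponding to a morphism of $\infty$-operads is the one adjoint to restriction.

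Finally, suppose $\cC$ is projectively generated and $\cC^{\cp}$ is analytic. Then $\cC\simeq\PS(\cC^{\cp})$ by \cite[Proposition 5.5.8.25]{HTT}, and $\cC^{\cp}\simeq\cA_{\mathcal{Q}}$ for some $\infty$-operad $\mathcal{Q}$ by Theorem~\ref{thm:small}. Hence $\cC\simeq\Alg_{\mathcal{Q}}(\cS)\simeq\Alg_{\mathcal{Q}^{\ic}}(\cS)$.
\end{proof}

For $n\geq1$, Theorem~\ref{thm:small} shows that the $\infty$-categories $\Alg_{\cO}(\cS_{\leq n})$ with $\cO$ $n$-truncated are exactly the $\PS^n(\cA)$ with $\cA$ analytic and with $n$-truncated mapping spaces. For $n=0$ the axioms have to change, since \ref{A2} already fails for ordinary free commutative monoids. The following many-sorted variant of the description in \cite{SZ} takes their place.

\begin{propn}
Let $\cA$ be a small ordinary category with finite coproducts. For indecomposable $y$ and $x_i$, call $f\colon y\to x_I$ \emph{linear} if it has exactly two lifts to $x_{I\amalg\{i\}}$ for each $i\in I$. Then $\cA\simeq\cA^0_{\cO}$ for a coloured operad $\cO$ in sets if and only if \ref{A1} holds and:
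\begin{enumerate}[label=(\roman*)]
\item identities of indecomposable objects are linear, and linear maps are closed under substitution;
\item every $y\to x_I$ has a linear lift $y\to x_E$ for some $E\in\xF_{/I}$, which is unique up to a bijection over $I$.
\end{enumerate}
\end{propn}
\begin{proof}
The conditions are necessary by Lemma~\ref{lem:intrinsic} and Lemma~\ref{lem:maps}(iii). Conversely, linearity is invariant under isomorphisms and reindexing, so by (i) we can apply Observation~\ref{obs:subopd} to the indecomposable objects and linear maps. We get an operad $\cO$ in sets and a functor $h\cA_{\cO}\to\cA$. This is essentially surjective by \ref{A1}. It is fully faithful because (ii) says that \eqref{eq:comparison} is bijective on $\pi_0$.
\end{proof}

\subsection{Monoidal \texorpdfstring{$\infty$}{infinity}-categories}\label{ssec:cat}

To find the free algebras on points inside $\Alg_{\cO}(\CatI)$ we use a different notion of projectivity. A morphism is \emph{extremal} if it does not factor through a non-invertible monomorphism into its target. We call $P$ \emph{extremally projective} if every map out of $P$ lifts, up to homotopy, along every extremal morphism.

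\begin{propn}\label{propn:cat}
The compact, extremally projective objects of $\Alg_{\cO}(\CatI)$ are the retracts of objects of $\cA_{\cO}\subseteq\Alg_{\cO}(\cS)\subseteq\Alg_{\cO}(\CatI)$.
\end{propn}
\begin{proof}
A monomorphism of algebras is a map that is a subcategory inclusion at each colour. The full subcategories on the essential image of any map form a subalgebra, so extremal maps are essentially surjective at each colour. The free algebra on a point is therefore extremally projective. It is compact since filtered colimits are computed colourwise. Both properties pass to finite coproducts and retracts.

Conversely, let $P$ be compact and extremally projective. Choose a set $J$, colours $x_j$, and arrows in $P(x_j)$ for $j\in J$ that represent all arrows of $P$ up to equivalence. For an $\infty$-category $K$, let $F(K)$ be the free algebra on one copy of $K$ at $x_j$ for each $j\in J$. By \cite[\S3.1.3]{HA},
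\[ F(K)(y)\simeq\colim_{E\in(\xF_{/J})^{\simeq}}\cO((x_e)_{e\in E};y)\times K^E. \]
As this colimit is indexed by a groupoid, an arrow in it has a finite family of \emph{components}, which are arrows of $K$ and are well defined up to equivalence and reindexing. It is invertible exactly when all its components are. In particular, the colourwise core of $F(K)$ is $F(K^{\simeq})$.

The chosen arrows give a map $F([1])\to P$. It is surjective on equivalence classes of arrows, hence extremal, and so has a section $s$. Let $q\colon F([1]\amalg[1])\to F([2])$ be induced by the edges $0\to1$ and $1\to2$, and let $d\colon F([1])\to F([2])$ be induced by the edge $0\to2$. Any subalgebra through which $q$ factors contains all the generating copies of $[2]$, so $q$ is extremal. Hence $ds$ lifts along $q$.

No arrow in the image of $q$ has $0\to2$ as a component. So for every arrow $\alpha$ of $P$, all components of $s(\alpha)$ are identities. This means that $s$ factors through the core $F(\{0,1\})$. Thus $P$ is a retract of a free algebra on a set, and by compactness of a free algebra on a finite set.
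\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coeff}(ii)]
By Observation~\ref{obs:ic} we may assume that $\cO$ and $\cP$ are idempotent complete. By Propositions~\ref{propn:cat} and~\ref{propn:retract}, an equivalence $\Alg_{\cO}(\CatI)\simeq\Alg_{\cP}(\CatI)$ then restricts to an equivalence $\cA_{\cO}\simeq\cA_{\cP}$. Now apply Corollary~\ref{cor:eq}.
\end{proof}

\begin{remark}\label{rmk:sharp}
The bound $n\geq0$ in Theorem~\ref{thm:coeff} is sharp. The commutative operad and the empty operad are both $(-1)$-truncated and idempotent complete, and each has just one algebra in $\cS_{\leq-1}$.

Nor can spaces be replaced by spectra. Regard the posets $\bullet\leftarrow\bullet\to\bullet$ and $\bullet\to\bullet\leftarrow\bullet$ as operads with only unary operations. They are idempotent complete and inequivalent, but for both of them the algebras in spectra form the $\infty$-category of bicartesian squares.
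\end{remark}

\end{document}
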